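\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bsl}{\boldsymbol}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{\bf $P$ Wave Baryons with the Exact String Junction: Closed Formulas and the Order of the $\rho$ and $\lambda$ Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We study the $P$-wave baryons of the field correlator method with the genuine Y-shaped string. The average string length in an arbitrary Gaussian state is shown to be the average half perimeter plus one solid-angle term. This gives elementary formulas for string matrix elements that have so far been integrated numerically. For two quarks of mass $\mu$ and one of mass $\mu_3$ bound by the string, we prove that the $\lambda$ excitation lies below the $\rho$ excitation if $\mu_3>\mu$ and above it if $\mu_3<\mu$. The proof covers every mass ratio and uses no truncation of the three-body problem. With a Coulomb term of any strength, the same order is proved in the lowest hyperspherical approximation for $\mu_3/\mu>\sqrt5-2$. We also obtain upper bounds on the nucleon and hyperon levels of the Hamiltonian with relativistic kinetic energy. They lie 74--91 MeV below the einbein values.
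\end{abstract}

\section{Introduction}

A baryon with two like quarks can carry one unit of orbital momentum in two ways: in the relative motion of the pair (the $\rho$ excitation), or in the motion of the odd quark (the $\lambda$ excitation). Assigning quantum numbers to excited hyperons and heavy baryons requires knowing which is lighter. For oscillator forces the $\lambda$ level is lower exactly when the odd quark is heavier \cite{CIK}, and numerical work with other forces shows the same pattern \cite{Yoshida,Li}. However, level orderings for three bodies are usually derived by perturbing the oscillator or by keeping a single hyperspherical harmonic, see the review \cite{Richard}. We know of no proof of the $\rho$--$\lambda$ order for the Y-shaped string.

This string is the confining interaction of the field correlator method (FCM) \cite{DS}. Driga, Narodetskii and Veselov \cite{DNV} computed the $P$-wave hyperons in the FCM using constant einbein fields, the lowest hyperspherical harmonic, and numerical averages of the string length. They found a nearly flavour-independent excitation energy and practically degenerate $\rho$ and $\lambda$ eigenenergies. The running coupling and the string correction were added in Ref.~\cite{KNV}. The einbein approximation was tested against the Salpeter equation in Ref.~\cite{NSV}, but with the junction replaced by one- and two-body forces.

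Such replacements are common because the junction is hard to integrate. Silvestre-Brac {\it et al.} \cite{SSNV} reduced its simplest hyperspherical average to integrals over elliptic functions, and reported that they could not obtain an analytic formula. For equal masses see also Refs.~\cite{CI,DSS}.

Here we give that formula for arbitrary masses and use it to determine the order of the two $P$-wave levels. Section 2 fixes the Hamiltonian. In Section 3 the string averages are calculated. Section 4 contains the ordering results and the relativistic bounds, and Section 5 the conclusions. Two geometric inequalities are proved in the Appendix. All our numbers come from substitution into closed formulas, apart from standard two-body eigenvalues.

\section{The Effective Hamiltonian}

Without spin forces, the relativistic Hamiltonian in the rest frame is
\be\label{Hrel}
H_{\rm rel}=\sum_i\sqrt{{\bf p}_i^2+m_i^2}+V,\qquad
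V=\sigma\ell-\frac23\,\alpha_s\sum_{i<j}\frac1{r_{ij}},
\ee
where $\ell=\min_{\bf X}\sum_i|{\bf r}_i-{\bf X}|$ is the string length. Constant einbeins $\mu_i$ turn it into the Effective Hamiltonian, whose levels give the masses
\be\label{M0}
M_0=\sum_i\Big(\frac{m_i^2}{2\mu_i}+\frac{\mu_i}2\Big)+E .
\ee
Here $E$ is an eigenvalue of $H_0+V$, and $H_0$ is the nonrelativistic kinetic energy for masses $\mu_i$. In Ref.~\cite{DNV}, $M_0$ is minimized over the $\mu_i$ and a quark self-energy is added afterwards.

We put $\mu_1=\mu_2=\mu$, $\mu_3=\kappa\mu$, and use the coordinates
\be
\bsl\rho=\frac{\sqrt3}2({\bf r}_1-{\bf r}_2),\qquad
\bsl\lambda={\bf r}_3-\frac{{\bf r}_1+{\bf r}_2}2 .
\ee
Then
\be
H_0=\frac3{4\mu}\big({\bf p}_\rho^2+\xi\,{\bf p}_\lambda^2\big),\qquad \xi=\frac{\kappa+2}{3\kappa}.
\ee
Let $E_\rho$ and $E_\lambda$ be the lowest $L^P=1^-$ levels that are, respectively, odd and even under the exchange of quarks 1 and 2. The first wave function is odd in $\bsl\rho$ and even in $\bsl\lambda$. The second is even in $\bsl\rho$ and odd in $\bsl\lambda$.

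\section{The string junction. Outline of the calculation}

Write $y_1=r_{23}^2$, $y_2=r_{31}^2$, $y_3=r_{12}^2$, and consider the weight $G=\exp(-\sum_kc_ky_k)$. Define
\be
c=c_1+c_2+c_3,\qquad D=c_1c_2+c_2c_3+c_3c_1,\qquad g_k=\sqrt{c-c_k}.
\ee
The weight is normalizable when $c>0$ and $D>0$. Its integral is $\pi^3D^{-3/2}$, and $\av{r_{ij}}=2g_k/\sqrt{\pi D}$ for $(i,j,k)$ cyclic. We shall show that
\be\label{main}
\boxed{\ \av\ell=\frac12\sum_{i<j}\av{r_{ij}}+\frac{\sqrt3\;\Omega}{4\sqrt{\pi c}},\qquad
\tan\frac\Omega2=\frac{\sqrt{3cD}}{2g_1g_2g_3+\sum_kc_kg_k}\ }
\ee
with $0<\Omega<2\pi$.

For rotation invariant integrands $d^3r_{13}\,d^3r_{23}=\pi^2d^3y$. The triangles fill the cone $y_k\ge0$, $\Phi\ge0$, where
\[
\Phi=2(y_1y_2+y_2y_3+y_3y_1)-y_1^2-y_2^2-y_3^2 .
\]
The derivation rests on the operator
\[
\Box=\partial_1\partial_2+\partial_2\partial_3+\partial_3\partial_1,\qquad \partial_k=\partial/\partial y_k ,
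\]
for which $\Box G=DG$.

Call region I the set of triangles with all angles below $120^\circ$. It is parametrized by the lengths $u_k>0$ of the three arms of the string: $y_3=u_1^2+u_1u_2+u_2^2$, and cyclically. With $A=u_1u_2+u_2u_3+u_3u_1$ one has
\be\label{regI}
\ell=\sum_ku_k,\qquad d^3y=6\ell A\,d^3u,\qquad \partial_k\ell=\frac{u_k}{2A},\qquad \Phi=3A^2,
\ee
and $\ell^2=\frac12\sum_ky_k+\frac{\sqrt3}2\sqrt\Phi$. From $\Box\Phi=6$ and $\sum_{i<j}\partial_i\Phi\,\partial_j\Phi=4\Phi$ it follows that $\Box\sqrt\Phi=2/\sqrt\Phi$, so that $\Box\ell^2=1/A$. On the other hand,
\[
\Box\ell^2=2\ell\,\Box\ell+2\sum_{i<j}\partial_i\ell\,\partial_j\ell=2\ell\,\Box\ell+\frac1{2A}.
\]
Hence $\Box\ell=1/(4\ell A)$ in region I.

Outside region I, $\ell$ is a sum of two terms $\sqrt{y_k}$, and $\Box\ell=0$. By Eq.~(\ref{regI}) the first derivatives of $\ell$ are continuous across the interfaces $u_k=0$.

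Now apply Green's formula to $G$ and $f=\ell-\frac12\sum_k\sqrt{y_k}$, noting that $\Box f=\Box\ell$. There are no surface terms, for the following reasons.
\begin{enumerate}
\item[(i)] On $\Phi=0$ the quarks are collinear, so $f=0$. The conormal derivative is $\sum_{i\ne j}\partial_i\Phi\,\partial_jf=4\sum_jy_j\partial_jf=2f$, which also vanishes.
\item[(ii)] To treat coinciding quarks, cut off the cone at $y_k=\varepsilon$. The cut has width $O(\sqrt{\varepsilon y_i})$, and the flux through it contains only $f$ and the derivatives $\partial_if$ with $i\ne k$. Since $0\le\partial_i\ell\le1/(2\sqrt{y_i})$ everywhere, this flux vanishes as $\varepsilon\to0$.
\end{enumerate}
The factor $\ell A$ cancels against the Jacobian, leaving
\be\label{green}
D\int fG\,d^3y=\int G\,\Box f\,d^3y=\frac32\int_{u_k>0}e^{-u^TMu}\,d^3u .
\ee
Here $M_{kk}=g_k^2$, $M_{ij}=c_k/2$, and $\det M=\frac34cD$. The last integral equals $\pi^{3/2}(\det M)^{-1/2}\,\Omega/4\pi$, where $\Omega$ is the solid angle spanned by three vectors with Gram matrix $M$. The standard expression for this angle \cite{VOS} is the second formula in (\ref{main}). Dividing by the norm of $G$ gives the first.

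Multiplication by $y_k$ amounts to applying $-\partial/\partial c_k$ to the unnormalized integral. The product of two oscillator or correlated Gaussian basis functions with the same $L^P$, summed over magnetic numbers, is $G$ times a polynomial in the $y_k$. Therefore (\ref{main}) yields all matrix elements of the string in such bases.

For two like quarks take $G=\exp(-\rho^2/s^2-\lambda^2/t^2)$, that is, $c_1=c_2=1/(2t^2)$ and $c_3=3/(4s^2)-1/(4t^2)$. Put $\tau=t/s$ and $w=\sqrt{1+3\tau^2}$. Then $\av\ell=sF(\tau)/\sqrt\pi$, where
\be\label{F}
F=\frac{2(1+w)}{\sqrt3}+\frac{\tau\,\Omega}{2\sqrt{1+\tau^2}},\qquad
\tan\frac\Omega2=\frac{\sqrt{3(w^2-1)(w^2+2)}}{3w^2+2w-2}.
\ee
The averages with the $P$-wave weights $\rho^2G$ and $\lambda^2G$ are obtained by applying $1+\frac13s\partial_s$ and $1+\frac13t\partial_t$. We therefore need $W$, defined by $(s\partial_s-t\partial_t)\av\ell=sW/\sqrt\pi$. Using
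\[
\frac{d\Omega}{dw}=\frac{2\sqrt3\,(w-2)(w^2-2w-2)}{(2w+1)(3w^2-2)\sqrt{(w^2-1)(w^2+2)}}
\]
we find $W=(2-w)B$, with
\be\label{B}
B=\frac{2(w+1)}{\sqrt3\,w}-\frac{\tau(w+2)\,\Omega}{6(1+\tau^2)^{3/2}}
+\frac{2\sqrt3\,(w^2-1)(w^2-2w-2)}{w(2w+1)(w^2+2)(3w^2-2)} .
\ee

The hyperradius of Ref.~\cite{DNV} is $x^2=\frac23\mu(\rho^2+\lambda^2/\xi)$. Its string constants $\hat b_\gamma$ are the averages of $\ell/x$ in the lowest harmonics, with grand orbital momentum $K=0$ or $1$. For $G=e^{-x^2}$ one has $\av x=15\sqrt\pi/16$ in the $S$ wave and $\av x=35\sqrt\pi/32$ in the $P$ wave. Hence
\be\label{b}
\hat b_0=\frac{16}{15\pi}\sqrt{\frac3{2\mu}}\;F,\qquad
\hat b_{\rho,\lambda}=\frac{16}{15\pi}\sqrt{\frac3{2\mu}}\,\Big(F\pm\frac W7\Big),
\ee
evaluated at $\tau^2=\xi$, or $w^2=2+2/\kappa$.

For equal masses,
\be\label{F1}
\Omega=3\arccos\tfrac15-\pi,\qquad F(1)=2\sqrt3+\frac\Omega{2\sqrt2}=3.80589 .
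\ee
The ratio of $\av\ell$ to the mean perimeter is then $\frac12+\Omega/(8\sqrt6)=0.54933$, the familiar factor $0.5493$ \cite{CI}. The ratio to the half perimeter is $1.099$ for $\kappa=1$ and $1.084$ for $\kappa\to\infty$. The numerical integration in Ref.~\cite{SSNV} gave $1.099$ and about $1.085$.

\section{Results}

\paragraph{Order of the levels without truncation.}
{\it For $\alpha_s=0$ and every $\kappa>0$, the exact eigenvalues of $H_0+V$ satisfy}
\be\label{order}
{\rm sign}\,(E_\rho-E_\lambda)={\rm sign}\,(\kappa-1).
\ee
Separate bounds on the two energies cannot settle this near $\kappa=1$, where the splitting is arbitrarily small. We show instead that the levels can cross in only one direction.

In units of $(3\sigma^2/4\mu)^{1/3}$ the Hamiltonian is
\be
h={\bf p}_\rho^2+z^3{\bf p}_\lambda^2+\ell,\qquad z=\xi^{1/3}.
\ee
Put $T_\rho=\av{{\bf p}_\rho^2}$ and $T_\lambda=z^3\av{{\bf p}_\lambda^2}$. Put also $\ell_\rho=\bsl\rho\cdot\nabla_\rho\ell$ and $\ell_\lambda=\bsl\lambda\cdot\nabla_\lambda\ell$, so that $\ell_\rho+\ell_\lambda=\ell$. The energy of an eigenstate is stationary under separate dilations of $\bsl\rho$ and $\bsl\lambda$. Hence
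\be\label{virial}
\av{\ell_\rho}=2T_\rho,\qquad \av{\ell_\lambda}=2T_\lambda,\qquad T_\rho+T_\lambda=E/3 .
\ee

Let $\lambda_\perp$ be the length of the component of $\bsl\lambda$ perpendicular to $\bsl\rho$, and define $\rho_\perp$ in the same way with the vectors interchanged. It is shown in the Appendix that, for every configuration of distinct quarks,
\begin{align}
\ell+k\,\ell_\rho&\ge(1+k)\rho+\lambda_\perp,\qquad k=\tfrac12(\sqrt3-1),\label{in1}\\
\ell+\ell_\lambda&\ge2\lambda+0.94\,\rho_\perp .\label{in2}
\end{align}

We also need two eigenvalues of ${\bf p}^2+r$. Its lowest odd level in three dimensions is $\epsilon_P\simeq3.3613$ \cite{Eichten}, and we use only $\epsilon_P>3.36$. Its ground level in two dimensions is $\epsilon_\perp>1.72$ (see the Appendix). For $u{\bf p}^2+ar$ both are multiplied by $(ua^2)^{1/3}$.

Consider any eigenstate belonging to $E_\rho$. Average (\ref{in1}) and add $2T_\rho+\frac12T_\lambda$ to both sides. At fixed $\bsl\lambda$ the state is odd in $\bsl\rho$, so $2{\bf p}_\rho^2+(1+k)\rho\ge\epsilon_P(2+\sqrt3)^{1/3}$. At fixed $\bsl\rho$ we have $\frac12z^3{\bf p}_\lambda^2+\lambda_\perp\ge2^{-1/3}\epsilon_\perp z$. With (\ref{virial}) this gives
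\be\label{Tr}
\big(\tfrac12+\sqrt3\big)T_\rho^{(\rho)}\ge5.211+1.365\,z-\tfrac56E_\rho ,
\ee
where the superscript labels the state.

For an eigenstate belonging to $E_\lambda$, average (\ref{in2}) and add $\frac52T_\lambda+\frac12T_\rho$. The same argument bounds the right side below by $10^{1/3}\epsilon_Pz+(0.94^2/2)^{1/3}\epsilon_\perp$. Therefore
\be\label{Tl}
4\,T_\lambda^{(\lambda)}\ge1.309+7.238\,z-\tfrac56E_\lambda .
\ee
Suppose that $E_\rho=E_\lambda=E$ at some $z$. Since $T_\lambda^{(\rho)}=E/3-T_\rho^{(\rho)}$, Eqs.~(\ref{Tr}) and (\ref{Tl}) imply
\be\label{cross}
T_\lambda^{(\lambda)}-T_\lambda^{(\rho)}\ge2.661+2.421\,z-0.9151\,E .
\ee

To bound $E$ from above, take the $z$-components of $\bsl\rho\sqrt G$ and $\bsl\lambda\sqrt G$ as trial functions, with $t=zs$. The string length is convex and homogeneous, and $\ell(0,\bsl\lambda)=\lambda$, $\ell(\bsl\rho,0)=2\rho/\sqrt3$. Thus
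\begin{align*}
\ell(\bsl\rho,z\bsl\lambda)&\le\ell(\bsl\rho,\bsl\lambda)+(z-1)\lambda, && z\ge1,\\
\ell(\bsl\rho,z\bsl\lambda)&\le z\,\ell(\bsl\rho,\bsl\lambda)+(1-z)\,2\rho/\sqrt3, && z\le1 .
\end{align*}
For $s=t=1$ both trial states have $\av\ell=\bar\ell=7F(1)/(6\sqrt\pi)=2.50512$. Choosing $s=1.47$ we obtain
\begin{align}
E_\rho&\le\frac{5+3z}{2s^2}+s\Big[\bar\ell+\frac{2(z-1)}{\sqrt\pi}\Big]<5.534+2.36\,(z-1), && z\ge1,\label{up1}\\
E_\lambda&\le\frac{3+5z}{2s^2}+s\Big[z\bar\ell+\frac{4(1-z)}{\sqrt{3\pi}}\Big]<5.534-2.92\,(1-z), && z\le1.\label{up2}
\end{align}
In either case the right side of (\ref{cross}) exceeds $0.017+0.25\,|z-1|$, and so it is positive.

The operators $h$ form an analytic family with discrete spectrum. The one-sided derivatives of $E_\rho$ and $E_\lambda$ are therefore given by $z\,dE/dz=3T_\lambda$, evaluated in suitable states of the corresponding eigenspaces \cite{RS}. We have shown that, at every zero of $E_\rho-E_\lambda$, both of its one-sided derivatives are negative. A continuous function with this property has at most one zero. It is positive to the left of that zero and negative to the right.

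It remains to check that $z=1$ is a zero. There $h$ is symmetric under all permutations, and every level of mixed symmetry occurs in both sectors. The $K=1$ harmonics have mixed symmetry, so totally symmetric or antisymmetric states of negative parity contain only $K\ge3$.

The triangle inequality gives $\ell^2\ge\frac12\sum_{i<j}r_{ij}^2=\rho^2+\lambda^2\equiv R^2$. On states with $K\ge3$, $h$ is thus bounded below by the ground level of ${\bf p}^2+R$ in $6+2\cdot3=12$ dimensions. In 12 dimensions the hydrogen ground state gives $\av{1/R}\le\frac2{11}\av{{\bf p}^2}^{1/2}$. Together with $\av R\av{1/R}\ge1$, this yields
\[
\av h\ge\min_{T>0}\Big(T+\frac{11}{2\sqrt T}\Big)>5.88 .
\]
By (\ref{up1}) and (\ref{up2}), $E_\rho$ and $E_\lambda$ are below $5.534$ at $z=1$. Both must then equal the lowest level of mixed symmetry. Since $z<1$ means $\kappa>1$, Eq.~(\ref{order}) is proved.

\paragraph{Including the Coulomb term.}
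{\it In the approximation $K=K_{\rm min}$, Eq.~(\ref{order}) holds for every $\alpha_s\ge0$ and every $\kappa>\sqrt5-2$.}

In this approximation the two levels are the ground levels of
\be\label{radial}
-\frac12\frac{d^2}{dx^2}+\frac{35}{8x^2}+\sigma\hat b_\gamma x-\frac23\,\alpha_s\frac{\hat a_\gamma}x,\qquad \gamma=\rho,\lambda .
\ee
We first show that $B>0$ in Eq.~(\ref{B}). Its first term exceeds $2/\sqrt3>1.15$. In the second term $\Omega\le\pi/2$ by Eq.~(\ref{F}), $\tau/(1+\tau^2)\le\frac12$, and $(w+2)/\sqrt{1+\tau^2}\le2+\sqrt3$. This term therefore subtracts less than $0.49$. In the third term, $w>1$ gives
\[
0<\frac{w^2-1}{3w^2-2}<\frac13,\qquad w^2-2w-2\ge-3,\qquad w(2w+1)(w^2+2)\ge9,
\]
so it subtracts less than $0.39$. By (\ref{b}), $\hat b_\rho-\hat b_\lambda$ has the sign of $2-w$, which is the sign of $\kappa-1$.

The Coulomb constants of Ref.~\cite{DNV}, rewritten in terms of $w$, obey
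\be
\hat a_\lambda-\hat a_\rho=\frac{32\sqrt\mu}{15\pi}\,\frac{(2-w)(4+2w-w^2)}{\sqrt2\,w^3}.
\ee
This has the same sign as long as $w<1+\sqrt5$, that is, for $\kappa>\sqrt5-2$. The two potentials in (\ref{radial}) are then ordered pointwise, which proves the statement.

Both statements compare the levels at common einbeins. The near equality of the eigenenergies in Ref.~\cite{DNV} refers to einbeins optimized separately for each state, so there is no contradiction. If the optimal einbeins of the $\rho$ state have $\mu_3>\mu$, as for one heavy quark, they can be used as trial values for the $\lambda$ state. Under the conditions of either statement, the minimized masses (\ref{M0}) then obey $M_0^\lambda<M_0^\rho$.

\paragraph{Masses without einbeins.}
Eq.~(\ref{main}) also allows us to treat $H_{\rm rel}$ with both the genuine junction and the Coulomb term. Take the $S$- and $P$-wave Gaussians with $s=t=1/\beta$. The momentum distribution of quark $i$ is a mixture of $e^{-p^2/\beta^2}$ and $p^2e^{-p^2/\beta^2}$, the latter with probability $f_i$. Since ${\bf p}_3={\bf p}_\lambda$ and ${\bf p}_{1,2}=\pm\frac{\sqrt3}2{\bf p}_\rho-\frac12{\bf p}_\lambda$, these probabilities are
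\[
(0,0,0),\qquad \big(\tfrac34,\tfrac34,0\big),\qquad \big(\tfrac14,\tfrac14,1\big)
\]
for the $S$, $\rho$ and $\lambda$ states. The mean energies of a quark in the two distributions are
\be
\omega_S(m)=\frac{m^2}{\sqrt\pi\,\beta}\,e^\zeta K_1(\zeta),\qquad
\omega_P(m)=\Big(1+\frac\beta3\,\partial_\beta\Big)\omega_S(m),\qquad \zeta=\frac{m^2}{2\beta^2}.
\ee
For $L=0,1$ the lowest level of each sector is therefore at most
\be\label{bound}
\sum_i\big[(1-f_i)\,\omega_S(m_i)+f_i\,\omega_P(m_i)\big]
+\Big(1+\frac L6\Big)\frac{\sigma F(1)}{\sqrt\pi\,\beta}
-\Big(1-\frac L6\Big)\frac{2\sqrt3\,\alpha_s\beta}{\sqrt\pi}.
\ee

We use the parameters of Ref.~\cite{DNV}: $\sigma=0.15$ GeV$^2$, $\alpha_s=0.39$, $m_q=7$ MeV and $m_s=175$ MeV. For $\beta=350$ MeV, $(\omega_S,\omega_P)$ equals $(395.0,\,526.6)$ MeV for a light quark and $(438.1,\,557.9)$ MeV for a strange quark. The potential energy is $653.5$ MeV for $L=0$ and $851.3$ MeV for $L=1$.

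The bounds are listed in Table~\ref{tab}. They show that the einbein masses of Ref.~\cite{DNV} exceed the eigenvalues of $H_{\rm rel}$ by at least 74--91 MeV, depending on the state.

The Salpeter values of Ref.~\cite{NSV}, computed with the substitute potential, mostly lie below our bounds. An exception is the $qqs$ $\lambda$ level, given there as 2315 MeV, which is 70 MeV above the corresponding $\rho$ level. This value exceeds our bound of 2266 MeV and cannot describe the genuine junction. (That work takes $m_q=9$ MeV, which changes the bounds by less than 0.2 MeV.)

Averaging over $\rho$ and $\lambda$, the $P$--$S$ differences of (\ref{bound}) are 395, 389 and 383 MeV for $qqq$, $qqs$ and $ssq$. The einbein values, before the self-energy is added, are 394, 388 and 385 MeV. Differences of upper bounds are only estimates. They suggest that the flavour independence found in Ref.~\cite{DNV} does not come from the einbein approximation.

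\section{Conclusions}

We have calculated the Gaussian average of the Y-shaped string in elementary form for arbitrary quark masses, Eq.~(\ref{main}). It replaces the numerical integration of Refs.~\cite{DNV,SSNV} by Eq.~(\ref{b}), and it removes the need for substitute potentials in oscillator and Gaussian bases. For quarks bound by the string, the $\rho$ and $\lambda$ levels cross only at equal masses, and the $\lambda$ level is lower exactly when the odd quark is heavier.

The Coulomb term enters our ordering results only in the lowest hyperspherical approximation. In the untruncated problem its partial virials contain singular terms of indefinite sign, which we have not controlled, so the order at $\alpha_s=0.39$ remains unproved there. For $H_{\rm rel}$ we have upper bounds only. Spin forces and the string correction were not considered.

\setcounter{equation}{0}
\def\theequation{A.\arabic{equation}}
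\section*{Appendix. Inequalities for the string junction potential}

We prove (\ref{in1}) and (\ref{in2}) separately for each position of the junction. Note that $(1+k)\rho=(1+k/2)\,r_{12}$.

\medskip\noindent
(i) {\it Region I.} Here $\ell^2=\rho^2+\lambda^2+2|\bsl\rho\times\bsl\lambda|$. With $U=\rho+\lambda_\perp$ we have $U\le\ell$ and $\ell_\rho=\rho U/\ell$. Hence
\be
\rho-\ell_\rho=\rho\,(\ell-U)/\ell\le\ell-U ,
\ee
that is, $\ell+\ell_\rho\ge2\rho+\lambda_\perp$. Adding $k$ times this inequality to $1-k$ times $\ell\ge U$ gives (\ref{in1}). Interchanging $\bsl\rho$ and $\bsl\lambda$ gives (\ref{in2}), with 1 in place of 0.94.

\medskip\noindent
(ii) {\it Junction at quark 1} (quark 2 is equivalent). Let $\varphi\ge2\pi/3$ be the angle at this quark. Then
\be
\ell=r_{12}+r_{13},\qquad \ell_\rho=r_{12}\big(1+\tfrac12\cos\varphi\big),\qquad \ell_\lambda=r_{13}-\tfrac12r_{12}\cos\varphi .
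\ee
Inequality (\ref{in1}) follows from $\ell_\rho\ge r_{12}/2$ and $\lambda_\perp\le r_{13}$.

For (\ref{in2}), consider the triangle formed by quark 1, quark 3 and the midpoint of the pair 12. Let $\theta$ and $\chi$ be its angles at the last two vertices, so that $\theta+\chi\le\pi/3$. Let $d$ be its height from quark 1. Then
\[
r_{13}=\frac d{\sin\theta},\quad r_{12}=\frac{2d}{\sin\chi},\quad \lambda=d\,(\cot\theta+\cot\chi),\quad \ell_\lambda=\lambda\cos\theta,\quad \rho_\perp=\sqrt3\,d .
\]
Substitution gives
\be
\frac{\ell+\ell_\lambda-2\lambda-\rho_\perp}d=\frac{(1-\cos\theta)^2}{\sin\theta}
+\frac{2\big[1-\cos(\frac\pi3-\chi)\big]-(1-\cos\theta)\cos\chi}{\sin\chi}.
\ee
This is nonnegative because $\theta\le\pi/3-\chi$. Collinear configurations follow by continuity.

\medskip\noindent
(iii) {\it Junction at quark 3.} Let $S$ and $C$ be the sine and cosine of half the angle at this quark, so that $S\ge\sqrt3/2$. Then
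\be
\ell=r_{13}+r_{23},\qquad \ell_\rho=\ell S^2,\qquad \ell_\lambda=\ell C^2 .
\ee
To prove (\ref{in1}), set $r_{12}=1$. The cosine rule gives $\ell^2-1=4r_{13}r_{23}C^2$. Consequently $1\le\ell\le1/S$ and $\lambda_\perp=(\ell^2-1)S/(2C)$. At fixed angle, $\ell(1+kS^2)-\lambda_\perp$ is concave in $\ell$, so only the endpoints need checking. At $\ell=1$ it equals $1+kS^2\ge1+k/2$. At $\ell=1/S$ it equals
\[
\frac{2-C}{2S}+kS\ge\frac{\sqrt3}2\,(1+k),
\]
because $\sqrt3S+C\le2$.

To prove (\ref{in2}), put $v=2\lambda/\ell$. From $4\lambda^2=\ell^2-4r_{13}r_{23}S^2$ one finds $C\le v\le1$ and $\rho_\perp=\frac{\sqrt3}2\,\ell\,(C/S)(v^{-1}-v)$. Since $0.94\sqrt3/2<0.82$, it is enough to show that
\be
1+C^2\ge v+0.82\,\frac CS\Big(\frac1v-v\Big).
\ee
The right side is convex in $v$, and the endpoint $v=1$ is obvious. At $v=C$ the right side is $C+0.82\,S\le C+0.82\,(1-C^2/2)$. The required inequality $1.41\,C^2-C+0.18\ge0$ holds because its discriminant is negative.

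\medskip
Finally we bound $\epsilon_\perp$. In the plane, $r\ge(|r_1|+|r_2|)/\sqrt2$, where $r_1,r_2$ are Cartesian coordinates. The lowest even levels of $p^2+|r_1|$ are given by the first two zeros of ${\rm Ai}'$, and are $1.0188$ and $3.2482$. Among functions even in both coordinates, the second level of ${\bf p}^2+r$ therefore exceeds $2^{-1/3}\cdot4.266>3.38$.

The trial function $e^{-r^2/2s^2}$ with $s^3=4/\sqrt\pi$ has mean energy $3/s^2=1.7437$ and energy variance $(1-\pi/4)s^2-s^{-4}=0.0314$. Temple's inequality \cite{RS} then gives
\be
\epsilon_\perp\ge1.7436-\frac{0.0315}{3.38-1.7437}>1.72 .
\ee

\begin{thebibliography}{99}
\bibitem{CIK} L.~A.~Copley, N.~Isgur and G.~Karl, Phys. Rev. D {\bf 20} (1979) 768.
\bibitem{Yoshida} T.~Yoshida {\it et al.}, Phys. Rev. D {\bf 92} (2015) 114029, arXiv:1510.01067.
\bibitem{Li} Z.-Y.~Li {\it et al.}, {\it Heavy quark dominance in orbital excitation of singly and doubly heavy baryons}, arXiv:2311.08251.
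\bibitem{Richard} J.-M.~Richard, {\it Level order of quark systems: The puzzle of the Roper resonance, and related questions}, arXiv:2506.07764.
\bibitem{DS} H.~G.~Dosch and Yu.~A.~Simonov, Phys. Lett. B {\bf 205} (1988) 339.
\bibitem{DNV} O.~N.~Driga, I.~M.~Narodetskii and A.~I.~Veselov, Phys. Atom. Nucl. {\bf 71} (2008) 335, arXiv:0712.1479.
\bibitem{KNV} R.~Ya.~Kezerashvili, I.~M.~Narodetskii and A.~I.~Veselov, {\it Baryons in the Field Correlator Method: Effects of the Running Strong Coupling}, arXiv:0901.0036.
\bibitem{NSV} I.~M.~Narodetskii, C.~Semay and A.~I.~Veselov, {\it Accuracy of Auxiliary Field Approach for Baryons}, arXiv:0801.4270.
\bibitem{SSNV} B.~Silvestre-Brac, C.~Semay, I.~M.~Narodetskii and A.~I.~Veselov, Eur. Phys. J. C {\bf 32} (2004) 385, hep-ph/0309247.
\bibitem{CI} S.~Capstick and N.~Isgur, Phys. Rev. D {\bf 34} (1986) 2809.
\bibitem{DSS} V.~Dmitra\v sinovi\'c, T.~Sato and M.~\v Suvakov, Eur. Phys. J. C {\bf 62} (2009) 383, arXiv:0906.2327.
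\bibitem{VOS} A.~Van Oosterom and J.~Strackee, IEEE Trans. Biomed. Eng. {\bf 30} (1983) 125.
\bibitem{Eichten} E.~Eichten {\it et al.}, Phys. Rev. D {\bf 17} (1978) 3090.
\bibitem{RS} M.~Reed and B.~Simon, {\it Methods of Modern Mathematical Physics}, Vol.~IV (Academic Press, 1978), Chapters XII and XIII.
\end{thebibliography}

\begin{table}[h]\centering
\begin{tabular}{cccc}\hline\hline
Baryon & State & Einbein mass $M_0$ & Upper bound for $H_{\rm rel}$\\ \hline
$qqq$ & $S$ & 1930 & 1839\\
 & $P$ & 2324 & 2234\\ \hline
$qqs$ & $S$ & 1965 & 1882\\
 & $\rho$ & 2356 & 2277\\
 & $\lambda$ & 2351 & 2266\\ \hline
$ssq$ & $S$ & 2000 & 1925\\
 & $\rho$ & 2383 & 2303\\
 & $\lambda$ & 2388 & 2314\\ \hline\hline
\end{tabular}
\caption{Masses in MeV, without the quark self-energy, for $m_s=175$ MeV. The third column is Eq.~(\ref{M0}) evaluated with the einbeins and eigenenergies tabulated in Ref.~\cite{DNV}. The last column is Eq.~(\ref{bound}), rounded upward.}
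\label{tab}
\end{table}

\end{document}
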